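\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{property}{Property}

\newcommand{\mS}{\Sigma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{\textbf{Smaller Minor-Universal Graphs\\ for Planar Graphs and Graphs on Surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a planar graph with $O(n^{1.895})$ vertices of which every $n$-vertex planar graph is a minor. This breaks the quadratic bound of Robertson, Seymour and Thomas. We also prove that the optimal exponent equals the exponent of universal binary trees, which lies between $1.728$ and $1.894$. Both results extend to the projective plane and the torus. On every other surface the optimal exponent is~$2$. For such a surface, of Euler genus $g$, we reduce the bound $O(g^2(n+g)^2)$ of Gavoille and Hilaire to $O(g(n+g)^2)$, and we show that $\Omega(n^2\log g)$ vertices are needed once $n$ exceeds a constant multiple of~$g$.

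\medskip
\noindent\textbf{Keywords:} Graph Minors, Universal Graphs, Planar Graphs, Surfaces, Universal Trees
\end{abstract}

\section{Introduction}

A universal graph lets one replace a statement about a whole family of graphs by a statement about one graph. The standard example for minors is due to Robertson, Seymour and Thomas~\cite{RST94}: each planar graph on $n$ vertices is a minor of the $(2n\times 2n)$-grid. Gavoille and Hilaire~\cite{GH23} extended this to every surface $\mS$ of Euler genus $g\ge 1$, with a graph that is itself embedded on $\mS$ and has $O(g^2(n+g)^2)$ vertices. Their construction is used in recent quantitative versions of the Graph Minor Structure Theorem~\cite{GSW25,TW26}.

Gavoille and Hilaire asked whether their bound has the right dependence on $n$ and on $g$, and in particular whether $n^2$ vertices are needed for planar graphs.

\paragraph{Our results.}

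Call a graph \emph{minor-universal for $(n,\mS)$} if it embeds on $\mS$ and has as a minor every simple $n$-vertex graph that embeds on $\mS$. Let $u_\mS(n)$ be the least number of vertices of such a graph.

Let $t(n)$ be the least number of leaves of a binary tree that contains every binary tree with at most $n$ leaves as a rooted topological minor, and put
\[
  \tau=\liminf_{n\to\infty}\frac{\log t(n)}{\log n}.
\]
It is known that $t(n)=\Omega(n^{1.728})$ and $t(n)=O(n^{1.894})$, see \cite[Sections~3.1 and~4.1]{GL17} and~\cite{GKLPS18}. Thus $1.728\le\tau\le1.894$.

\begin{theorem}\label{th:small}
If $\mS$ is the sphere, the projective plane or the torus, then $u_\mS(n)=n^{\tau+o(1)}$. Numerically, $u_\mS(n)=O(n^{1.895})$ and $u_\mS(n)=\Omega(n^{1.728})$.
\end{theorem}

\begin{theorem}\label{th:large}
Let $\mS$ be any other surface, and let $g\ge2$ be its Euler genus. Then
\[
  u_\mS(n)=O\bigl(g(n+g)^2\bigr)\ \text{ for all } n,
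  \qquad\text{and}\qquad
  u_\mS(n)=\Omega(n^2\log g)\ \text{ for all } n\ge c_0g .
\]
The constant $c_0$ and the implied constants are absolute.
\end{theorem}

So the exponent of $n$ is $\tau$ on three surfaces and $2$ on all the others. The factor $g^2$ of~\cite{GH23} can be replaced by $g$, but not by a constant. We do not determine the value of $\tau$, nor the true dependence on $g$ between $\log g$ and $g$.

\paragraph{Related results on minor-universal graphs.}

To our knowledge, the upper bounds of~\cite{RST94} and~\cite{GH23} were the best known up to constant factors, and no superlinear lower bound on $u_\mS(n)$ had been recorded. A lower bound $\Omega(n^2)$ was known when the universal graph must be a grid~\cite{BCEMO19}. The bounds for trees quoted above require the universal graph to be a tree, so neither of them applies directly to $u_\mS(n)$.

Other universality questions on surfaces concern metrics and families of curves~\cite{HKMT17,BFMT26}. Bin, Fuladi, de Mesmay and Tinarrage~\cite{BFMT26} recently proved that, in large genus, no single metric lets every embeddable graph be drawn with shortest paths as edges.

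\paragraph{Discussion and technical issues.}

In~\cite{GH23} the surface is cut into one polygon, whose boundary meets the input graph $O(g(n+g))$ times, and the polygon is filled with one half-grid. We cut it instead into $O(g)$ pieces of bounded topology, each with a boundary meeting the graph $O(n+g)$ times. Filling the pieces separately saves a factor $g$.

To get below $n^2$, we cut a planar graph by disjoint short curves into pairs of pants. These are arranged in a binary tree, which we place in a universal tree. The difficulty is that an edge of the first tree is mapped to a long path of the second, and all the edges crossing the corresponding curve must be carried along this path. We carry them on cables of parallel arcs. At scale $m$ a cable costs $O(m^{12/7})$, which is affordable because $12/7<\tau$.

The lower bounds come from long families of parallel cycles. In the plane, we use them to extract a universal tree from any minor-universal graph. On the surfaces of Theorem~\ref{th:large}, there are two such families that must cross however they are placed.

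Several tools are borrowed. The disc case of Lemma~\ref{lem:quad} uses the half-grid and the walk around a tree from~\cite{RST94,GH23}. Lemma~\ref{lem:chain} removes one handle at a time, in the spirit of~\cite{LPVV01,CL07}. Non-orientable surfaces are treated with an orienting curve, as in~\cite{MSTW16,FHdM24}. Lemma~\ref{lem:light} balances three quantities in turn, as Klein, Mozes and Sommer do~\cite{KMS13}. The halving recursion in Lemmas~\ref{lem:rec} and~\ref{lem:nest} comes from the constructions of universal trees~\cite{HWY10,GL17}. The rigid triangulations of Lemma~\ref{lem:rigid} serve a similar purpose in~\cite{HKMT17}.

\paragraph{Organization of the paper.}

Section~\ref{sec:prelim} collects standard facts and introduces patterns and hosts. Section~\ref{sec:main} states a technical theorem and seven lemmas, and derives Theorems~\ref{th:small} and~\ref{th:large} from them. The lemmas are proved in Section~\ref{sec:proofs}.

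\section{Preliminaries}\label{sec:prelim}

\paragraph{Surfaces.}

All objects are piecewise linear. A \emph{surface} is compact, connected and has no boundary. A \emph{bordered surface} is compact, connected and orientable, and may have boundary. Its boundary circles are its \emph{cuffs}. It is \emph{planar} if it has no handle, and it is a \emph{pair of pants} if it is planar with three cuffs.

A \emph{curve} is a simple closed curve, and arcs are simple. When we count crossings with a graph, curves and arcs avoid the vertices and are transverse to the edges. A curve in an annulus is \emph{essential} if it is not contractible in that annulus. A curve on a non-orientable surface is \emph{orienting} if cutting along it gives an orientable surface. This cut surface is connected and has one or two cuffs. Triangulations are simplicial. We use the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
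\item\label{F:coord} If two oriented bordered surfaces have the same number of handles, then every orientation-preserving homeomorphism between their boundaries extends to the surfaces.

Applied piece by piece, this gives the change of coordinates principle~\cite[\S1.3]{FM12}. If two systems of disjoint curves cut $S$ into pieces of the same types, arranged in the same way, then a homeomorphism fixing $\partial S$ pointwise takes one system to the other. The same holds for two non-separating arcs with the same ends, and for two orienting curves of a non-orientable surface. Moreover, if $q$ points are marked on a target curve or arc, then any set of at most $q$ points of its source can be sent to marked points.

\item\label{F:dual} Two points outside an embedded graph can be joined by an arc crossing each edge at most once. (Follow a shortest path of the dual graph.)

\item\label{F:tri} A graph with $v\ge1$ vertices and $e$ edges, embedded on a surface of Euler genus $g$, has a subdivision contained in a triangulation with $O(v+e+g)$ vertices and edges.

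\item\label{F:hex} If the vertices of a triangulated annulus are coloured red and blue, then there is a red essential cycle or a blue path joining the cuffs. In a triangulated square, there is a red left--right path or a blue top--bottom path.

\item\label{F:rim} Split the vertices of a triangulation of the sphere into two sets inducing connected subgraphs. Then the vertices of one set that have a neighbour in the other induce a connected subgraph. (The cut is dual to a cycle, and consecutive edges of the cut share a triangle.)
\end{enumerate}

\paragraph{Short curves.}

We need three known results.

\begin{lemma}[Miller~\cite{Mil86}]\label{lem:miller}
Every triangulation of the sphere with $v$ vertices and non-negative vertex weights has a cycle of length $O(\sqrt v)$ such that each of its two open sides carries at most $2/3$ of the total weight.
\end{lemma}

\begin{lemma}[Matou\v{s}ek, Sedgwick, Tancer and Wagner~\cite{MSTW16}]\label{lem:orient}
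Every triangulation with $e$ edges of a non-orientable surface has an orienting curve that crosses its edges $O(e)$ times in total.
\end{lemma}

\begin{lemma}[cf.\ Albertson and Hutchinson~\cite{AH78}]\label{lem:systole}
Every triangulation with $v$ vertices of the torus or of the projective plane has a non-contractible cycle of length $O(\sqrt v)$.
\end{lemma}

We recall an argument for Lemma~\ref{lem:systole} that covers both surfaces. Cut along a shortest non-contractible cycle, of length $\ell$. The torus becomes an annulus whose essential cycles have length at least $\ell$ and whose cuffs are at distance at least $\ell/2$. The projective plane becomes a disc whose antipodal boundary vertices are at distance at least $\ell$, hence a square whose opposite sides are at distance at least $\floor{\ell/2}$. In both cases, \ref{F:hex} and Menger's Theorem give $\Omega(\ell)$ disjoint paths of length $\Omega(\ell)$.

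\paragraph{Binary trees.}

A \emph{binary tree} is rooted and unordered, and each of its nodes has zero or two children. We say that $R$ \emph{contains} $T$ if $T$ is obtained from $R$ by repeatedly deleting a leaf and suppressing its parent. For binary trees this is the rooted topological minor relation, which defines $t(n)$.

\paragraph{Patterns and hosts.}

Embedded graphs may have loops and parallel edges. They meet the boundary of a bordered surface only in vertices. We write $\|U\|$ for the number of edges of $U$.

A \emph{pattern} on a bordered surface $S$ is an embedded graph whose vertices in the interior (\emph{inner vertices}) have degree three, and whose vertices on $\partial S$ (\emph{terminals}) have degree one. Its \emph{size} is its number of vertices. A pattern of size $N$ has at most $3N/2$ edges. When $S$ is cut along curves or arcs, a pattern induces a pattern on each piece, the crossings becoming terminals.

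Let $P\subset\partial S$ be finite. A graph $U$ embedded on $S$ is a \emph{$(P,N)$-host} if, for every pattern $G$ of size at most $N$ with all its terminals in $P$, there is a homeomorphism $\varphi$ of $S$ that fixes $\partial S$ pointwise and satisfies $\varphi(G)\subseteq U$. The inclusion is one of point sets.

We also use a weaker notion. The graph $U$ \emph{loosely contains} $G$ if $\varphi(G)\subseteq U$ for some orientation-preserving homeomorphism $\varphi$ that maps each cuff to itself. The two notions combine as follows.

\begin{property}\label{prop:glue}
Let $G$ be a pattern on $S$. Cut $S$ along disjoint separating curves into pieces, each carrying a graph. Declare some pairwise disjoint pieces to be \emph{loose}, and assume that:
\begin{itemize}[noitemsep]
\item the graph on each loose piece loosely contains the pattern induced by $G$ on that piece;
\item the graph on each other piece $X$ is a $(P_X,N_X)$-host, where $N_X$ is at least the size of the pattern induced on $X$;
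\item $P_X$ includes all vertices on $\partial X$ of the graphs of the adjacent loose pieces, and all points of $G$ on the remaining cuffs of $X$.
\end{itemize}
Then the union of the graphs loosely contains $G$, by a homeomorphism that fixes pointwise every cuff of $S$ not belonging to a loose piece.
\end{property}

\begin{proof}
Apply the given homeomorphisms on the loose pieces. By~\ref{F:coord}, they extend over each other piece $X$, as the identity on its remaining cuffs. The pattern on $X$ now has its terminals in $P_X$. So it can be moved into the host of $X$ without moving $\partial X$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Upper bounds}

Both upper bounds follow from one statement about hosts.

\begin{theorem}\label{th:tec}
Let $S$ be a bordered surface with $h$ handles and at most two cuffs. Let $P\subset\partial S$ be finite and let $N\ge1$.
\begin{enumerate}[label=(\alph*),noitemsep]
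\item If $|P|\le N$, then $S$ has a $(P,N)$-host with $O((h+1)N^2)$ edges.
\item Fix $\alpha>\tau$. If $S$ is a disc or an annulus and $|P|\le\sqrt N$, then $S$ has a $(P,N)$-host with $O(N^\alpha)$ edges.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{th:small} and~\ref{th:large}]
Let $G_0$ be a simple $n$-vertex graph embedded on $\mS$. It has $O(n+g)$ edges. Add two small loops at each vertex, and then replace each vertex by a small cycle through the edges around it. This gives a cubic graph $G$ on $\mS$, with $O(n+g)$ vertices, that has $G_0$ as a minor. If a homeomorphism maps $G$ into a graph $U$, then $U$ contains a subdivision of $G$, so $G_0$ is a minor of $U$. Isolated vertices of $U$ can be discarded, so it suffices to bound $\|U\|$.

We start with Theorem~\ref{th:large}. If $\mS$ is orientable, apply Theorem~\ref{th:tec}(a) with $S=\mS$. Otherwise, \ref{F:tri} and Lemma~\ref{lem:orient} give an orienting curve that crosses $G$ at most $q=O(n+g)$ times, where $q$ does not depend on $G$. Fix, once for all $G$, an orienting curve $\omega$ with $q$ marked points. By~\ref{F:coord}, we may assume that $G$ crosses $\omega$ only at marked points. Cut along $\omega$, let $P$ be the set of copies of the marked points, and take the host of Theorem~\ref{th:tec}(a) with $N=O(n+g)$. A homeomorphism of the cut surface that fixes its boundary pointwise induces a homeomorphism of $\mS$. Hence gluing the host back gives the required graph.

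For Theorem~\ref{th:small}, let $\alpha>\tau$. On the sphere, remove a small disc disjoint from $G$ and apply Theorem~\ref{th:tec}(b) with $P=\emptyset$. On the torus and the projective plane, apply Lemma~\ref{lem:systole} to the triangulation given by~\ref{F:tri}. Since $G$ is cubic, a small perturbation of the resulting cycle is a non-contractible curve that crosses $G$ only $O(\sqrt n)$ times. This curve is non-separating on the torus and orienting on the projective plane, so it is unique up to homeomorphism. Cutting along it gives an annulus or a disc. We conclude as above, using Theorem~\ref{th:tec}(b) with $N=O(n)$. Thus $u_\mS(n)=O(n^\alpha)$ for every $\alpha>\tau$.
\end{proof}

Theorem~\ref{th:tec} rests on four lemmas. The first deals with pieces of bounded topology, and the second produces such pieces.

\begin{lemma}\label{lem:quad}
Fix a bordered surface $S$ with at least one cuff. If $P\subset\partial S$ and $|P|\le N$, then $S$ has a $(P,N)$-host with $O(N^2)$ edges. The constant depends only on the topological type of $S$.
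\end{lemma}

\begin{lemma}\label{lem:chain}
Let $G$ be a pattern on a bordered surface $S$ with $h$ handles. There are disjoint curves $\gamma_0,\dots,\gamma_h$, each crossing each edge of $G$ at most twice, that cut $S$ into a disc, then $h$ tori with two cuffs, and then a planar piece containing $\partial S$.
\end{lemma}

For the other two lemmas, fix $p=7/4$. An annulus is \emph{straight} if the pattern on it consists of disjoint arcs, possibly none, joining its two cuffs. A \emph{decomposition} of a pattern $G$ on a planar bordered surface is a finite family of disjoint curves that cuts the surface into pairs of pants, straight annuli, and discs disjoint from $G$. A pair of pants whose pattern has size $s$ has \emph{weight} $(1+s)^p$. The weight of the decomposition is the sum of the weights of its pairs of pants.

\begin{lemma}\label{lem:light}
Every pattern on a disc or an annulus, with $N$ inner vertices and $b$ terminals, has a decomposition of weight $O(1+N+b^p)$.
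\end{lemma}

\begin{lemma}\label{lem:rec}
Fix $\alpha>\tau$. For every $m\ge1$ there are graphs $\cD_m$ on the disc and $\cA_m$ on the annulus, each with $O(m^\alpha)$ edges and $O(m^{1/p})$ vertices on the boundary, with the following property. They loosely contain every pattern on their surface that has at most $m^{1/p}$ terminals on each cuff and a decomposition of weight at most $m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:tec}]
(a) Fix curves that cut $S$ as in Lemma~\ref{lem:chain}. Mark $3N$ points on each of them, and mark the points of $P$. On each piece $X$, put a $(P_X,7N)$-host from Lemma~\ref{lem:quad}, where $P_X$ is the set of marked points of $\partial X$. There are $h+2$ pieces, of at most four topological types, so the union has $O((h+1)N^2)$ edges.

Let $G$ be a pattern of size at most $N$ with terminals in $P$. By Lemma~\ref{lem:chain} and~\ref{F:coord}, we may assume that $G$ crosses the fixed curves only at marked points. It then induces a pattern of size at most $7N$ on each piece. Apply Property~\ref{prop:glue} with no loose piece.

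(b) Since $|P|^p\le N$, Lemma~\ref{lem:light} gives a number $m=O(N)$, with $m\ge N$, such that every pattern under consideration has a decomposition of weight at most $m$. Cut off a collar along each cuff of $S$, and put $\cD_m$ or $\cA_m$ on the central piece. On each collar put a host from Lemma~\ref{lem:quad} for patterns of size $2\sqrt N$. Its prescribed points are those of $P$ and the boundary vertices of the central graph. The collars cost $O(m^{2/p})=O(N^{8/7})$ edges.

Any pattern is straight in sufficiently thin collars, and by~\ref{F:coord} we may take these to be the fixed collars. Apply Property~\ref{prop:glue}, with the central piece loose.
\end{proof}

\subsection{Lower bounds}

A minor-universal graph need not respect the embeddings of its minors. The next lemma shows that it still contains all small systems of disjoint curves.

\begin{lemma}\label{lem:rigid}
Let $\Gamma$ be a union of disjoint cycles in a triangulation of $\mS$ with at most $n/4$ faces. If $U$ is embedded on $\mS$ and is minor-universal for $(n,\mS)$, then some homeomorphism of $\mS$ maps $\Gamma$ into $U$.
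\end{lemma}

Given a rooted tree $T$, a \emph{nest of shape $T$} in an embedded graph $U$ is a family $(\Delta_v)_{v\in V(T)}$ of closed discs bounded by cycles of $U$, such that each disc lies in the interior of the disc of its parent and the discs of siblings are disjoint.

For an inner node $v$ of a binary tree $T$, let $\mu(v)$ be the number of leaves of the smaller of the two subtrees below $v$, and let $\ell(v)=\ceil{\mu(v)^{0.95}}$. The tree $\widehat T$ is obtained by replacing, for each $v$, both edges below $v$ by paths of length $\ell(v)$. If $T$ has $N$ leaves, then at most $N/j$ nodes satisfy $\mu(v)\ge j$. Summing over the powers of two $j$ shows that $\widehat T$ has $O(N)$ nodes.

\begin{lemma}\label{lem:nest}
If a simple graph $U$ embedded in the plane has a nest of shape $\widehat T$ for every binary tree $T$ with at most $N$ leaves, then $|V(U)|=\Omega(t(N))$.
\end{lemma}

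\begin{proof}[Proof of the lower bound in Theorem~\ref{th:small}]
Let $U$ be minor-universal for $(n,\mS)$. We may assume that $U$ is simple. By~\ref{F:tri}, at the cost of a constant factor, we may also assume that it is a triangulation. Let $N=\floor{cn}$ for a small constant $c>0$. It suffices to prove that $|V(U)|=\Omega(t(N))$.

Consider a rooted tree with $O(N)$ nodes and at most two children per node. It is the shape of a nest in a triangulation of $\mS$ with $O(N)$ faces, obtained by gluing pieces of constant size along triangles. By Lemma~\ref{lem:rigid}, if $c$ is small enough, then $U$ has nests of all the shapes used below.

On the sphere, fix a point at infinity outside $U$. Take a nest whose shape consists of two copies of $\widehat T$ below a common root. One of the two copies avoids the point at infinity, so Lemma~\ref{lem:nest} applies.

On the other two surfaces, let $Z$ be the cycle of Lemma~\ref{lem:systole}. If $|Z|\ge N$, then $|V(U)|=\Omega(N^2)$ and we are done. Otherwise, take a nest whose shape is $\widehat T$ with a path of $N$ nodes added above its root. The cycle $Z$ is not contained in the outermost disc, and it is too short to meet all $N$ added cycles. So it misses the nest of shape $\widehat T$. Since $\mS\setminus Z$ is an open disc or an open annulus, it embeds in the plane, and Lemma~\ref{lem:nest} applies to $U-V(Z)$.
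\end{proof}

A \emph{$q$-band} of a triangulation $U$ is an annulus $B$ with two properties. First, $B$ contains disjoint essential cycles $C_1,\dots,C_q$ of $U$, in this order, where $C_1$ and $C_q$ are its cuffs. Second, every cycle of $U$ that is essential in $B$ has at least $q$ vertices. We call $C_1$ the \emph{core} of $B$.

\begin{lemma}\label{lem:bands}
Let $q\ge200$ and $M\ge1$. If a triangulation $U$ of a surface has $M$ $q$-bands whose cores are non-contractible and pairwise non-isotopic, then $|V(U)|=\Omega(q^2\log(2M))$.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:large}]
We first choose a union $\Gamma$ of at most six disjoint two-sided curves, and a non-empty list of $M=\Omega(g)$ non-contractible separating curves $\gamma_a$. No two of the $\gamma_a$ will be related by a homeomorphism, and
\begin{equation}\label{eq:meet}
\varphi(\gamma_a)\cap\Gamma\ne\emptyset\quad\text{for every $a$ and every homeomorphism $\varphi$ of $\mS$.}
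\end{equation}

Suppose that $\mS$ is non-orientable. For $1\le a\le g/2$, let $\gamma_a$ separate $\mS$ into non-orientable sides of Euler genus $a$ and $g-a$. Let $\Gamma$ be the boundary of a regular neighbourhood of an orienting curve $\omega$. This neighbourhood is an annulus or a M\"obius strip, so each two-sided curve in it is contractible or parallel to its boundary. If $\varphi(\gamma_a)$ missed $\Gamma$, it could therefore be isotoped off $\omega$. One of its sides would then miss $\omega$ and be orientable, which is a contradiction.

Suppose that $\mS$ is orientable, with $h=g/2\ge2$ handles. Let $\gamma_a$ separate $\mS$ into sides with $a$ and $h-a$ handles.
\begin{itemize}
\item If $h\le5$, let $\Gamma$ consist of $h+1$ curves that cut $\mS$ into two planar pieces, each curve bordering both. Use only $a=1$.
\item If $h\ge6$, let $\Gamma$ consist of three curves that cut $\mS$ into a ring of three pieces, each with two cuffs and at most $\ceil{(h-1)/3}$ handles. Use all $a$ with $\ceil{(h-1)/3}<a\le h/2$. There are at least $(h-5)/6$ such values.
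\end{itemize}
In both cases, the complement of each piece is connected. So a separating curve that misses $\Gamma$ has one side contained in a piece. Both sides of $\gamma_a$ have too many handles for this, which proves~\eqref{eq:meet}.

Now let $U$ be minor-universal for $(n,\mS)$. Since $|V(U)|\ge n\ge g$, we may again assume that $U$ is a triangulation. Let $q=\floor{cn}$. There is a triangulation of $\mS$ with $O(g+q)$ faces that contains $q$ disjoint parallel copies of $\Gamma$: triangulate the pieces with triangles as cuffs, and join them by tubes. The same holds for each $\gamma_a$. For $c$ small and $c_0$ large, we have $q\ge200$ and Lemma~\ref{lem:rigid} applies to all these triangulations.

Hence $U$ contains $q$ disjoint images of $\Gamma$ under homeomorphisms of $\mS$. For each $a$, it also contains $q$ disjoint parallel images of $\gamma_a$, which span an annulus $B_a$. Every essential cycle of $B_a$ is an image of $\gamma_a$ under a homeomorphism of $\mS$. By~\eqref{eq:meet}, it shares a vertex with each of the $q$ images of $\Gamma$. So each $B_a$ is a $q$-band, and Lemma~\ref{lem:bands} gives $|V(U)|=\Omega(n^2\log g)$.
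\end{proof}

\section{Proofs of the lemmas}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:quad}}

We use induction on $-\chi(S)$. Throughout, $G$ is a pattern of size at most $N$ with terminals in~$P$. Fix two points $x,y\in\partial S\setminus P$. If $S$ has several cuffs, take them on different cuffs. Otherwise, take them as the ends of a boundary interval $I$ disjoint from $P$.

\paragraph{The disc.}
Fix an arc $\sigma$ from $x$ to $y$, with a set $Q$ of $6N$ marked points. Each of the two half-discs has $q\le7N$ points of $P\cup Q$ on its boundary. Identify it with a large rectangle in the upper half-plane, so that these points become $(1,0),\dots,(q,0)$. For $i<j$, let $\Lambda_{ij}$ be the arc from $(i,0)$ to $(j,0)$ made of a segment of slope $1$ followed by a segment of slope $-1$. The union of the $\Lambda_{ij}$ is a half-grid with $O(N^2)$ edges. Our host is the union of $\sigma$ and the two half-grids.

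Given $G$, draw a spanning tree of its dual graph. Extend this tree by an edge to a point of $I$ and, for each inner vertex $v$, by an edge ending at $v$. The added edges are drawn inside faces of $G$. Following the contour of the tree closely, we obtain an arc $\sigma'$ from $x$ to $y$ that crosses each edge of $G$ at most twice and passes through each inner vertex. At an inner vertex, all three edges leave on the same side of $\sigma'$. Slide the two outer ones slightly along $\sigma'$, in opposite directions. This is an isotopy of $G$, after which the three edges leave $\sigma'$ at distinct points.

Now $G$ is contained in the union of $\sigma'$ and of a system of disjoint arcs in each half-disc. These arcs end at points of $P$ and at no more than $3N+3N$ points of $\sigma'$. By~\ref{F:coord}, we may assume that $\sigma'=\sigma$ and that all ends are in $P\cup Q$. The ends of disjoint arcs in a disc do not interlace, so the corresponding arcs $\Lambda_{ij}$ are disjoint too. Two systems of disjoint arcs in a disc that join the same pairs of points differ by a homeomorphism fixing the boundary. This maps $G$ into the host.

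\paragraph{The other surfaces.}
We claim that some non-separating arc from $x$ to $y$ crosses each edge of $G$ at most three times. If $x$ and $y$ lie on different cuffs, this follows from~\ref{F:dual}. Otherwise $S$ has one cuff and at least one handle. Shrink the cuff to a vertex and add edges to make the embedding of $G$ cellular. The cycles of the dual graph generate the homology modulo~$2$, so one of them, say $\delta$, is non-separating. It crosses each edge at most once. Join $I$ to $\delta$ by an arc given by~\ref{F:dual}, stopped when it first reaches $\delta$. The required arc starts at $x$, follows this connection, goes around $\delta$, and returns along the connection to $y$.

Fix a non-separating arc $\sigma$ from $x$ to $y$ with $5N$ marked points. By~\ref{F:coord}, we may assume that $G$ crosses $\sigma$ only at marked points. Cutting along $\sigma$ increases the Euler characteristic by one. It leaves a pattern of size at most $11N$, whose terminals lie in a fixed set of at most $11N$ points. Take the host given by induction and glue it back along $\sigma$. \qed

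\subsection{Proof of Lemma~\ref{lem:chain}}

We may assume that $G$ is not empty. Shrink each cuff to a vertex, and add edges to make the embedding cellular. Let $G^*$ be the dual graph. For a subgraph $H$ of $G^*$, let $\mathcal N(H)$ be a thin regular neighbourhood of $H$. Its boundary crosses each edge of $G$ at most twice.

We construct connected spanning subgraphs $H_0\subset\dots\subset H_h$ of $G^*$ such that $\mathcal N(H_i)$ has $i$ handles and one cuff. Let $H_0$ be a spanning tree. Given $H_i$ with $i<h$, view the remaining edges of $G^*$ as bands attached to the cuff of $\mathcal N(H_i)$. They are untwisted, since the surface is orientable.

Suppose that no two bands have interlaced ends, and attach them one at a time. Each band then has both ends on the same cuff and splits it in two, without creating a handle. This is impossible, because $\mathcal N(G^*)$ has $h>i$ handles. So two bands interlace. Attaching both adds one handle and leaves one cuff, and this defines $H_{i+1}$.

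Choose the neighbourhoods with increasing thickness, so that each lies in the interior of the next, and let $\gamma_i=\partial\mathcal N(H_i)$. The shrunk cuffs are vertices of the primal graph, so they lie outside $\mathcal N(H_h)$. The pieces have the announced types by additivity of the number of handles. \qed

\subsection{Proof of Lemma~\ref{lem:light}}

For a planar piece $X$, let $N_X$, $b_X$ and $c_X$ be its numbers of inner vertices, terminals and cuffs. Put $s_X=N_X+b_X+1$.

\begin{claim}\label{cl:small}
If $1\le c_X\le11$, then the pattern on $X$ has a decomposition of weight $O(s_X^p)$.
\end{claim}

\begin{proof}
If $c_X\le3$, cut out $3-c_X$ small discs disjoint from the pattern. If $c_X\ge4$, join two cuffs by an arc from~\ref{F:dual}. A thin neighbourhood of this arc and of the two cuffs is a pair of pants, whose third cuff crosses the pattern $O(s_X)$ times. Cut it off. The rest has one cuff fewer, so this step is repeated at most eight times.
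\end{proof}

\begin{claim}\label{cl:step}
If $c_X\le9$, then two curves cut $X$ into a middle piece and two side pieces $X_1,X_2$ with the following properties. The middle piece has at most $c_X+2$ cuffs and a pattern of size $O(b_X+\sqrt{s_X})$. The side pieces satisfy
\[
 N_{X_1}+N_{X_2}\le N_X,\qquad b_{X_1}+b_{X_2}\le b_X+O(\sqrt{s_X}),\qquad c_{X_i}\le c_X+1 .
\]
In addition, any one of the following can be required to hold for both $i$:
\[
 \text{(i) } N_{X_i}\le\tfrac23N_X;\qquad
 \text{(ii) } b_{X_i}\le\tfrac23b_X+O(\sqrt{s_X});\qquad
 \text{(iii) } c_{X_i}\le\tfrac23c_X+1 .
\]
\end{claim}

\begin{proof}
Shrink each cuff to a vertex, called a \emph{hub}, and subdivide each edge twice. Let $W$ be the set of neighbours of the hubs, so $|W|=b_X$. Extend this simple graph to a triangulation of the sphere with $O(s_X)$ vertices. Apply Lemma~\ref{lem:miller} with unit weights on the inner vertices for~(i), on $W$ for~(ii), or on the hubs for~(iii). Let $C$ be the resulting cycle. Cut along the two boundary curves of a thin neighbourhood of $C$, and reopen the hubs.

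Only the count of terminals needs an argument. Each terminal of $X_i$ corresponds to an end of an edge of the subdivided pattern, located at a vertex of $C$ or at a hub on side $i$. At most $3|C|$ of these ends are not at hubs. An end at a hub belongs to an edge leading to a vertex of $W$ that lies on side $i$ or on $C$, and distinct ends give distinct vertices. So $b_{X_i}$ is at most $4|C|$ plus the number of vertices of $W$ strictly on side $i$. The middle piece has at most $|C|$ inner vertices and at most $b_X+b_{X_1}+b_{X_2}$ terminals.
\end{proof}

Let $X$ be a piece with $c_X\le7$ and $N_X\ge1$. Apply Claim~\ref{cl:step} to $X$ with option~(i), then to both side pieces with option~(ii), and then to the four new side pieces with option~(iii). This gives seven middle pieces, each with at most $11$ cuffs and size $O(b_X+\sqrt{N_X})$. It also gives eight side pieces $Y$, the \emph{children} of $X$. They satisfy $c_Y\le\frac23\cdot9+1=7$ and
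\[
 N_Y\le\tfrac23N_X,\quad \sum_Y N_Y\le N_X,\quad
 b_Y\le\tfrac23b_X+O(\sqrt{s_X}),\quad \sum_Y b_Y\le b_X+O(\sqrt{s_X}).
\]
It follows that
\begin{equation}\label{eq:contract}
 \sum_Y b_Y^p\le\Bigl(\tfrac23b_X+O(\sqrt{s_X})\Bigr)^{p-1}\Bigl(b_X+O(\sqrt{s_X})\Bigr)
 \le\tfrac45\,b_X^p+O\bigl(N_X^{p/2}\bigr).
\end{equation}
For the last inequality, note that $(2/3)^{3/4}<4/5$. If $b_X$ exceeds a large constant times $\sqrt{N_X}$, then $\sqrt{s_X}/b_X$ is small and the first term suffices. Otherwise the product is $O(N_X^{p/2})$.

Start from the whole disc or annulus and recurse on the children, stopping at pieces without inner vertices. Let $\mathcal X$ consist of the initial piece and all its descendants. For each $j\ge0$, no piece of $\mathcal X$ with $(3/2)^j\le N_X<(3/2)^{j+1}$ descends from another such piece. So there are at most $N(2/3)^j$ of them. Since $p/2<1$, we get $\sum_{X\in\mathcal X}N_X^{p/2}=O(N)$.

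Let $\beta=\sum_{X\in\mathcal X}b_X^p$. Summing~\eqref{eq:contract} gives $\beta\le b^p+\frac45\beta+O(N)$, so $\beta=O(N+b^p)$. Finally, apply Claim~\ref{cl:small} to all middle pieces and to all pieces where the recursion stopped. The total weight is
\[
 O\Bigl(1+\beta+\sum_{X\in\mathcal X}N_X^{p/2}\Bigr)=O(1+N+b^p).
\]
This completes the proof of Lemma~\ref{lem:light}. \qed

\subsection{Proof of Lemma~\ref{lem:rec}}

Since $\alpha>\tau$, there is an integer $k\ge2$ with $10\,t(2k)\le k^\alpha$. Fix a binary tree $R$ with $t(2k)$ leaves that contains all binary trees with at most $2k$ leaves. Constants in this subsection may depend on $k$.

A \emph{frame} on a disc, with a binary tree $F$ as its \emph{shape}, is a division defined recursively. If $F$ is a single leaf, the disc is left whole. Otherwise it is divided into an annulus along its cuff, a pair of pants, and two discs, which carry frames for the two subtrees of $F$. So a frame has one disc per leaf, and one annulus and one pair of pants per inner node. Its discs and annuli are pairwise disjoint.

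\paragraph{Construction.}
We define $\cD_m$ and $\cA_m$ for all real $m>0$, by induction on $\floor m$. We also define an arc $\lambda_m$ that joins the cuffs of $\cA_m$ and avoids its vertices. The \emph{cable} of $\cA_m$ consists of $\floor{(km)^{1/p}}$ disjoint parallel copies of $\lambda_m$, drawn close to $\lambda_m$ and disjoint from it.

For $m<1$, the graph $\cD_m$ is empty, $\lambda_m$ is arbitrary, and $\cA_m$ consists of its cable only. For $m\ge1$, proceed as follows.
\begin{itemize}
\item For $\cD_m$, take a frame of shape $R$. Put $\cD_{m/k}$ on each of its discs and $\cA_{m/k}$ on each of its annuli.
\item For $\cA_m$, divide the annulus into two annuli along its cuffs, a pair of pants between them, and a disc bounded by the third cuff of this pair of pants. Put $\cA_{m/2}$ on both annuli and $\cD_m$ on the disc.
\end{itemize}
In both cases, put on each pair of pants a $(P,2m^{1/p})$-host from Lemma~\ref{lem:quad}, where $P$ is the set of vertices of the adjacent graphs that lie on its cuffs. To finish $\cA_m$, obtain $\lambda_m$ by joining the two copies of $\lambda_{m/2}$ through the pair of pants, using~\ref{F:dual}. Then add the cable, with a new vertex at each crossing.

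\begin{claim}\label{cl:contain}
Let $G$ be a pattern with a decomposition of weight at most $m$. If $G$ is on the disc, then $\cD_m$ loosely contains it. If $G$ is on the annulus and has at most $(km)^{1/p}$ terminals on each cuff, then $\cA_m$ loosely contains it.
\end{claim}

\begin{proof}
Suppose that the decomposition has no pair of pants, which is always the case when $m<1$. On the disc, $G$ is then empty. On the annulus, $G$ is straight and can be mapped into the cable.

So assume that there is a pair of pants. Each curve of the decomposition, and each cuff, is linked to a pair of pants by a possibly empty sequence of straight annuli. Hence it meets $G$ at most $m^{1/p}$ times. By inserting thin straight annuli, we may assume that the pairs of pants are disjoint from each other and from the boundary.

\emph{The disc.} The pairs of pants, ordered by nesting, form a rooted tree. As long as its remaining part has weight more than $m/k$, mark a lowest node whose remaining subtree has weight more than $m/k$, and remove that subtree. This marks fewer than $k$ nodes. Mark also the lowest common ancestor of any two marked nodes. There are now fewer than $2k$ marked nodes. Each component of unmarked nodes has weight at most $m/k$, and has at most one marked node directly below it.

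The marked pairs of pants are therefore those of a frame, whose shape $F$ has at most $2k$ leaves. Each disc and each annulus of this frame inherits a decomposition of weight at most $m/k$.

The tree $R$ is obtained from $F$ by repeatedly inserting a new leaf as the sibling of some node~$v$. We imitate each insertion on the frame. Take the curve that bounds the subframe of $v$, and thicken it into two consecutive straight annuli. From the inner one, cut out a small disc disjoint from $G$. This creates an annulus and a disc of weight zero, and a pair of pants whose pattern has size at most $2m^{1/p}$. Every curve still meets $G$ at most $m^{1/p}$ times.

We end with a frame of shape $R$, and by~\ref{F:coord} we may take it to be the frame of $\cD_m$. Since $m^{1/p}=(k\cdot m/k)^{1/p}$, the induction hypothesis applies to all its discs and annuli. Property~\ref{prop:glue}, with these pieces loose, concludes this case.

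\emph{The annulus.} The pieces of the decomposition form a tree. Consider the path of pieces between the two cuffs. It contains a pair of pants, since otherwise its annuli would cover the whole surface. The third cuff of each pair of pants on this path bounds a disc. Add the weight of this disc to the weight of the pair of pants, and choose the first pair of pants at which the accumulated weight exceeds half of the total.

Removing it leaves two annuli of weight at most $m/2$ and a disc of weight at most $m$. The annuli have at most $m^{1/p}\le(km/2)^{1/p}$ terminals on each cuff. We conclude by~\ref{F:coord}, the induction hypothesis, the disc case and Property~\ref{prop:glue}.
\end{proof}

\paragraph{Counting the edges.}
The vertices on a cuff of $\cA_m$ are the ends of the cables of $\cA_m$, $\cA_{m/2}$, $\cA_{m/4}$, and so on. There are $O(m^{1/p})$ of them. The same bound holds for $\cD_m$, whose cuff is a cuff of $\cA_{m/k}$ when $m\ge1$. So each host placed on a pair of pants at stage $m$ has $O(m^{2/p})$ edges.

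Let $\theta(m)$ be the number of crossings of $\lambda_m$ with $\cA_m$. The cable is disjoint from $\lambda_m$, so $\theta(m)\le2\theta(m/2)+O(m^{2/p})$. Since $2/p>1$, this gives $\theta(m)=O(m^{2/p})$. Adding the cable therefore creates $O(m^{3/p})$ edges, and $3/p=12/7<1.728\le\tau<\alpha$. Hence there is a constant $K$ such that, for all $m\ge1$,
\begin{align*}
 \|\cD_m\|&\le t(2k)\bigl(\|\cD_{m/k}\|+\|\cA_{m/k}\|\bigr)+Km^\alpha,\\
 \|\cA_m\|&\le 2\|\cA_{m/2}\|+\|\cD_m\|+Km^\alpha .
\end{align*}
Choose $C\ge2K$ such that $\|\cD_m\|\le Cm^\alpha$ and $\|\cA_m\|\le4Cm^\alpha$ for $1/k\le m<1$. These two bounds extend to all $m\ge1$ by induction, because
\[
 5\,t(2k)\,k^{-\alpha}+\tfrac12\le1
 \qquad\text{and}\qquad
 8\cdot2^{-\alpha}+1+\tfrac12\le4 .
\]
Together with Claim~\ref{cl:contain}, this proves Lemma~\ref{lem:rec}. \qed

\subsection{Proof of Lemma~\ref{lem:rigid}}

Let $H$ be the graph of the barycentric subdivision of the triangulation. It has at most $n$ vertices, and each of its $3$-cycles bounds a face. Let $e=\|H\|$.

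Consider any embedding of $H$ on $\mS$. The Euler characteristics of its faces sum to $\chi(\mS)-|V(H)|+e=2e/3$. Each face has Euler characteristic at most $1$ and boundary length at least~$3$. Hence there are exactly $2e/3$ faces, and they are discs bounded by $3$-cycles. No $3$-cycle bounds two faces, since all degrees are at least three. So the facial cycles are those of the original embedding, and the two embeddings differ by a homeomorphism of $\mS$.

Now take a minor model of $H$ in $U$, with a tree for each vertex and an edge for each edge. Choose disjoint small discs around the trees, and contract each tree inside its disc. This gives an embedding of $H$ that agrees with the model outside the discs. By the previous paragraph, the copy of $\Gamma$ in this embedding is the image of $\Gamma$ under a homeomorphism. Since the cycles of $\Gamma$ are disjoint, this copy meets each disc in at most one arc. An isotopy inside the disc moves that arc onto the corresponding path of the model. \qed

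\subsection{Proof of Lemma~\ref{lem:nest}}

We may assume that $U$ is a triangulation, by adding edges. We divide $U$ into parts arranged in a tree, using the usual technique of ball growing. We then replace each part by a small binary tree.

Fix a vertex $o$ of the outer face. The \emph{level} of a vertex is its distance from $o$. A \emph{territory} is the vertex set $K$ of a component of the subgraph induced by the vertices of level at least $i$, for some $i\ge0$. Let $K^j$ be the set of vertices of $K$ of level $i+j$. The set $K^0$ induces a connected subgraph. This is trivial for $i=0$. For $i\ge1$ it follows from~\ref{F:rim}, because each vertex outside $K$ is joined to $o$ by a shortest path that avoids $K$.

Let $r_K$ be the least $j\ge1$ with $|K^j|\le j$, and put
\[
 W_K=K^0\cup\dots\cup K^{r_K-1},\qquad d_K=|K^0|+2r_K .
\]
By the choice of $r_K$, we have $|W_K|\ge r_K^2/2$. Any two vertices of $W_K$ are joined in $W_K$, through $K^0$, by a path with fewer than $d_K$ vertices. The \emph{children} of $K$ are the components of $K\setminus W_K$. They are territories, and their first layers partition $K^{r_K}$, which has at most $r_K$ vertices.

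From now on we consider only the territory $V(U)$ and its descendants. Their sets $W_K$ partition $V(U)$. Therefore
\begin{equation}\label{eq:sum}
 \sum_K d_K^2\le2\sum_K|K^0|^2+8\sum_Kr_K^2\le2+10\sum_Kr_K^2=O(|V(U)|).
\end{equation}

\begin{claim}\label{cl:child}
Let $\Delta_1\supset\dots\supset\Delta_d$ be closed discs bounded by disjoint cycles of $U$, with $d\ge d_K$. If $K$ has a vertex in $\Delta_d$ and a vertex outside $\Delta_1$, then all vertices in $\Delta_d$ belong to one child of $K$.
\end{claim}

\begin{proof}
The vertices on or outside $\partial\Delta_1$ induce a connected subgraph that contains $o$ and a vertex of $K$. This subgraph therefore meets $K^0\subseteq W_K$. If $W_K$ also met $\Delta_d$, then a path with fewer than $d_K$ vertices would meet all $d$ cycles, which is impossible. So the vertices in $\Delta_d$ induce a connected subgraph that meets $K$ and avoids $W_K$. All neighbours of a child of $K$ are in $W_K$, so this subgraph lies in one child.
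\end{proof}

A \emph{context} is a binary tree with one distinguished leaf. Its other leaves are \emph{ordinary}, and only these may be deleted when one context is said to contain another. For each integer $m\ge0$, there is a context $X_m$ with $O(m^{1.9})$ ordinary leaves that contains all contexts with at most $m$ ordinary leaves. Indeed, let $X_0$ be a single leaf. For $m\ge1$, the path to the distinguished leaf of $X_m$ passes through a copy of $X_{\floor{m/2}}$, then a node carrying a universal tree with $t(m)$ leaves, and then a second copy of $X_{\floor{m/2}}$. To embed a context, split its path at the first node where the number of ordinary leaves seen so far exceeds half of the total. The size bound follows from $t(m)=O(m^{1.894})$.

For each territory $K$ we define a binary tree $R_K$, from the bottom up. Let $J_K$ be any binary tree formed by joining the trees $R_{K'}$ of the children $K'$ of $K$. If $K$ has no child, let $J_K$ be a single leaf. Then $R_K$ is obtained by substituting $J_K$ for the distinguished leaf of $X_m$, where $m=\floor{2d_K^{1/0.95}}$. This adds $O(d_K^2)$ leaves. By~\eqref{eq:sum}, the tree $R_{V(U)}$ has $O(|V(U)|)$ leaves. The following claim, applied to $K=V(U)$, therefore proves Lemma~\ref{lem:nest}.

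\begin{claim}
Let $T$ be a binary tree. If $U$ has a nest of shape $\widehat T$ in which the cycles of all leaves lie in $K$, then $R_K$ contains $T$.
\end{claim}

\begin{proof}
We use induction, from the bottom up. Write $d=d_K$, and let $T_v$ be the subtree of $T$ rooted at $v$. Let $v_1,\dots,v_z$ be a path from the root of $T$ to a leaf that always enters a larger subtree. Let $L_i$ be the other subtree below $v_i$, and put $\ell_i=\ell(v_i)$. Then $L_i$ has at most $\ell_i^{1/0.95}$ leaves. Hence, whenever some of the numbers $\ell_i$ sum to less than $d$, the corresponding trees $L_i$ have at most $d^{1/0.95}$ leaves in total.

If $\ell_1+\dots+\ell_{z-1}<d$, then $X_m$ contains $T$, with $v_z$ as the distinguished leaf. Otherwise, let $e$ be the least index with $\ell_1+\dots+\ell_e\ge d$. The path of $\widehat T$ from $v_1$ (excluded) to $v_{e+1}$ (included) gives at least $d$ nested discs. The leaf cycles of $L_1$ lie outside the first of these discs, and those of $T_{v_{e+1}}$ lie in the last. By Claim~\ref{cl:child}, the nest of $T_{v_{e+1}}$ lies in a child $K'$ of $K$. By induction, $R_{K'}$ contains $T_{v_{e+1}}$.

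If $\ell_e<d$, then $L_1,\dots,L_e$ have at most $2d^{1/0.95}$ leaves in total. So $X_m$ contains the context above $v_{e+1}$, and $J_K$ contains $T_{v_{e+1}}$.

If $\ell_e\ge d$, apply Claim~\ref{cl:child} also to the other path below $v_e$. It shows that the nest of $L_e$ lies in a child $K''$. If $K''=K'$, then $R_{K'}$ contains $T_{v_e}$ by induction. If $K''\ne K'$, then the two subtrees below $v_e$ are contained in the disjoint subtrees $R_{K'}$ and $R_{K''}$ of $J_K$. In both cases $J_K$ contains $T_{v_e}$, and $X_m$ contains the context above $v_e$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:bands}}

One band already gives $|V(U)|\ge q^2$. It remains to show that $\log M=O(|V(U)|/q^2)$. Let $r=\floor{q/20}$. Call a vertex \emph{heavy} if the ball of radius $r$ around it has at least $r^2/8$ vertices, and \emph{light} otherwise.

For a band $B$ with cycles $C_1,\dots,C_q$, let $B'$ be the annulus between $C_{6r}$ and $C_{q+1-6r}$. It contains at least $8r$ of these cycles. Every vertex within distance $4r$ of a vertex of $B'$ lies in the interior of $B$.

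\begin{claim}\label{cl:heavy}
The annulus $B'$ contains an essential cycle all of whose vertices are heavy.
\end{claim}

\begin{proof}
Otherwise, by~\ref{F:hex}, a path $L$ of light vertices joins the cuffs of $B'$ inside $B'$. Cap each cuff of $B$ with a cone, to obtain a triangulation $\overline B$ of the sphere. Balls of radius $r$ around vertices of $L$ are the same in $\overline B$ as in $U$.

For each $x\in L$, since $x$ is light, there is an integer $\rho_x\in[r/2,r]$ such that the set $Y_x$ of vertices at distance exactly $\rho_x$ from $x$ has fewer than $r/4$ elements. Let $K_x$ be the component of $\overline B-Y_x$ that contains $C_1$. It is disjoint from the ball of radius $\rho_x$ around $x$.

The set $Y_x$ is too small to contain an essential cycle of $B$. So, by~\ref{F:hex}, some path joining the cuffs of $B$ avoids $Y_x$. This path meets every $C_i$, hence every $C_i$ that avoids $Y_x$ lies in $K_x$. Since $L$ meets at least $8r$ of the cycles $C_i$, it meets $K_x$.

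Choose $x\in L$ with $|K_x|$ minimum. Let $Y\subseteq Y_x$ be the set of vertices outside $K_x$ that have a neighbour in $K_x$. As $x\notin K_x$, the path $L$ contains a vertex $y\in Y$. The complement of $K_x$ in $\overline B$ is connected, since it consists of the ball around $x$ and of components attached to that ball. By~\ref{F:rim}, the set $Y$ is connected. It therefore lies within distance $r/4$ of $y$, and so it misses $K_y$.

Thus $K_y$ is connected, contains $C_1$ and avoids $Y$, which gives $K_y\subseteq K_x$. The neighbour of $y$ in $K_x$ does not belong to $K_y$. This contradicts the choice of $x$.
\end{proof}

Let $Z$ be a maximal set of heavy vertices with pairwise distances greater than $2r$. The balls of radius $r$ around them are disjoint, so $|Z|\le8|V(U)|/r^2$. Every heavy vertex is within distance $2r$ of $Z$. For each band, choose a cycle as in Claim~\ref{cl:heavy}, and record the set of vertices of $Z$ within distance $2r$ of this cycle.

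Suppose that two bands $B_1$ and $B_2$ record the same set. Then each vertex of the cycle chosen for $B_2$ is within distance $4r$ of the cycle chosen for $B_1$. So the cycle chosen for $B_2$ lies in $B_1$. It is essential in $B_1$, since it is non-contractible in the surface. The cores of $B_1$ and $B_2$ are then isotopic, which is a contradiction. Hence $M\le2^{|Z|}$, as required. \qed

\section{Conclusion}

On the sphere, the projective plane and the torus, the smallest minor-universal graph has $n^{\tau+o(1)}$ vertices. On every other fixed surface it has $\Theta(n^2)$ vertices. Finding the exact exponent for planar graphs is thus the same problem as finding it for binary trees, and any better bound on $\tau$ carries over.

The dependence on the genus remains open, between $\log g$ and $g$. Improving Theorem~\ref{th:tec}(a) would have a consequence for crossing numbers. Two cubic graphs contained in the same host $U$ can be perturbed so that they cross $O(\|U\|)$ times. A host with $o(g)N^2$ edges would therefore improve, for cubic graphs of equal size, Negami's bound $O(gN^2)$ on the joint crossing number~\cite{Neg01}. Negami's conjecture, which removes the factor $g$ from that bound, is discussed in~\cite{HKMT17,BFMT26}. By Theorem~\ref{th:large}, it cannot be proved by constructing a single host with $O(N^2)$ edges.

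\end{document}
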